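\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{result}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\torus}{\mathbb{T}^d}
\newcommand{\el}{\mathcal{L}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Short Proof of Exponentially Small Splitting]{A Short Proof of
Exponentially Small Homoclinic Splitting for the Quasiperiodically Forced
Pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pendulum weakly coupled to rotators with Diophantine frequencies, we give
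a short proof of Stenlund's exponentially small upper bound on the homoclinic
splitting matrix. The difference of the two whiskers is a bounded analytic
function that vanishes along the homoclinic trajectory, and the maximum
principle shows that every such function is exponentially small. The
perturbation need not be a trigonometric polynomial, and its size relative to
the pendulum potential need not tend to zero with the hyperbolicity.
\end{abstract}

\maketitle

\section{Main Concepts and Results}

\subsection{Background and history}
When a pendulum is forced at frequencies much higher than its own, its
separatrices split by an amount smaller than any power of the frequency ratio.
For analytic quasiperiodic forcing there are three main ways of proving this.

The first is averaging to an exponentially small remainder, which goes back to
Neishtadt \cite{Neishtadt} in the periodic case. For several frequencies see
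Sim\'o \cite{Simo}, Lochak, Marco, and Sauzin \cite[Chapter~2]{LMS}, and
Bounemoura \cite{Bounemoura}. It calls for a long sequence of changes of
variables.

The second descends from Lazutkin \cite{Lazutkin}. A bounded analytic function
that is constant along \emph{all} trajectories of a fast linear flow is
exponentially close to its mean. One therefore looks for a measure of the
splitting that is a first integral, and for complex coordinates in which the
flow is linear. Flow-box coordinates serve this purpose in \cite{DGJS,DGS}.
Sauzin \cite{Sauzin} works instead with two solutions of the Hamilton--Jacobi
equation and straightens a vector field that annihilates their difference; see
also \cite{LMS}. His is the most direct earlier method we know, and the closest
to ours. Gulkanov \cite{Gulkanov} has recently used it in a problem with three
time scales.

The third is to expand in the perturbation parameter and estimate each order by
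means of tree diagrams, as Gallavotti, Gentile, and Mastropietro did
\cite{Gallavotti,GGM}. Stenlund \cite{St-splitting} obtained the theorem
considered here in this way, from an asymptotic expansion of the splitting
matrix in regularized integrals.

Our observation is that \emph{one} trajectory is enough in Lazutkin's
principle. A bounded analytic function that vanishes along a single trajectory
of the fast flow is already exponentially small, whether or not it satisfies a
differential equation. The difference of the two whiskers, in the
parametrizations with which they are constructed, is such a function. Hence no
first integral, normal form, straightening, or expansion is needed.

\subsection{The model}
We follow the notation of \cite{St-splitting}. The Hamiltonian is
\[
\mathcal H(\phi,\psi,I,A)=\tfrac12I^2+g^2\cos\phi+\tfrac12A^2
-\lambda f(\phi,\psi),\qquad \lambda=\epsilon g^2,
\]
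where $(\phi,\psi)\in\mathbb T\times\torus$, $\mathbb T=\R/2\pi\Z$,
$(I,A)\in\R\times\R^d$, $g>0$, and $f$ is real-analytic. Rapid forcing is the
limit $g\to0$. With $x=(\phi,\psi)$ and $\de=(\de_\phi,\de_\psi)$, Hamilton's
equations say that $(I,A)=\dot x$ and
\begin{equation}\label{eq:motion}
\ddot x=g^2V(x),\qquad V(x):=(\sin\phi,0)+\epsilon\,\de f(x).
\end{equation}
We fix a frequency vector $\omega\in\R^d$ such that, for some $a,\nu>0$,
\begin{equation}\label{eq:Dio}
\abs{\omega\cdot q}>a\abs{q}^{-\nu}\qquad(q\in\Z^d\setminus\{0\}).
\end{equation}
Here $\abs q=\sum_j\abs{q_j}$ for Fourier indices. All other vectors carry the
maximum norm, and matrices the associated operator norm.

The whiskers are described by maps $X(z,\theta)$, $2\pi$-periodic in each
$\theta_j$, that solve
\begin{equation}\label{eq:PDE}
\el^2X=g^2V\bigl(X+(0,\theta)\bigr),\qquad
\el:=\omega\cdot\de_\theta+\gamma z\de_z,
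\end{equation}
for a suitable exponent $\gamma$. By the chain rule, each such map gives a
family of solutions of \eqref{eq:motion},
\begin{equation}\label{eq:family}
x(t;\theta):=(0,\theta+\omega t)+X(e^{\gamma t},\theta+\omega t).
\end{equation}
For $\epsilon=0$ the separatrix is given by $\gamma=g$ and
$X^0(z):=(4\arctan z,0)$. It satisfies
\begin{equation}\label{eq:arctan}
X^0(z)+X^0(z^{-1})=(2\pi,0)\qquad(\re z>0).
\end{equation}

\subsection{Main theorem}
The objects to be compared are supplied by the following KAM-type existence
theorem \cite[Theorem~1]{St-whiskers}.

\begin{result}[Existence of the whiskers]\label{thm:whiskers}
Assume that $f$ is real-analytic with $f(-x)=f(x)$, that \eqref{eq:Dio} holds,
and that $g_0>0$. There are constants $\epsilon_0,K>0$ and $0<\rho<1$ with the
following property. For $\epsilon\in\C$ with $\abs\epsilon<\epsilon_0$, and for
$0<g<g_0$, there exist a number $\gamma$ and a solution $X^u$ of
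\eqref{eq:PDE}, analytic on
\[
\Pi:=\{\dist(z,[-1,1])<\rho\}\times\{\abs{\im\theta}<\rho\},
\]
such that
\begin{equation}\label{eq:input}
\abs{\gamma-g}\le Kg\abs\epsilon,\qquad X^u(1,0)=(\pi,0),\qquad
\sup_\Pi\abs{X^u-X^0}\le K\abs\epsilon.
\end{equation}
Both $\gamma$ and $X^u$ depend analytically on $\epsilon$.
\end{result}

\begin{remark}
In \cite{St-whiskers} the conclusion is written as
$X^u=X^0+\mathcal O(\epsilon)$ on a neighbourhood of $[-1,1]\times\torus$,
throughout the above range of $(\epsilon,g)$. We have given names to the width
of the neighbourhood and to the implied constant. The theorem is needed just to
define the splitting matrix, and \cite{St-splitting} quotes it as its starting
point too. It concerns one whisker and contains no exponentially small estimate.
Apart from it, we use only textbook complex analysis and differential equations.
\end{remark}

The map $X^u$ describes the unstable whisker. Let
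$T(z,\theta):=(z^{-1},-\theta)$. Since $V$ is odd and periodic, and
$\el(X\circ T)=-(\el X)\circ T$, the map
\begin{equation}\label{eq:reversal}
X^s:=(2\pi,0)-X^u\circ T
\end{equation}
also solves \eqref{eq:PDE}. It describes the stable whisker. In phase space the
two manifolds are parametrized by
\[
W^{u,s}:=\bigl(X^{u,s}+(0,\theta),\;Y^{u,s}+(0,\omega)\bigr),\qquad
Y^{u,s}:=\el X^{u,s}.
\]
From \eqref{eq:reversal} we get $Y^s=Y^u\circ T$. As $T$ fixes $(1,0)$ and
$X^u(1,0)=(\pi,0)$, there is a homoclinic point:
\begin{equation}\label{eq:point}
W^u(1,0)=W^s(1,0).
\end{equation}

Write $Y_\Psi$ for the last $d$ components of $Y$. The \emph{splitting matrix}
is
\[
\Upsilon_{ij}(t):=\de_{\theta_j}\bigl(Y^u_\Psi-Y^s_\Psi\bigr)_i
(e^{\gamma t},\omega t)\qquad(1\le i,j\le d).
\]
In terms of the solutions $x^{u,s}=(\phi^{u,s},\psi^{u,s})$ that
\eqref{eq:family} associates with $X^{u,s}$, this is
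\begin{equation}\label{eq:Upsilon}
\Upsilon_{ij}(t)=\de_{\theta_j}\bigl(\dot\psi^u_i-\dot\psi^s_i\bigr)(t;0).
\end{equation}
For large $\abs t$ the whiskers are continued by the flow. We check in
Subsection~\ref{subsec:trajectory} that this defines $\Upsilon(t)$ for all real
$t$.

\begin{result}[Homoclinic splitting]\label{thm:splitting}
Under the assumptions of Theorem~\ref{thm:whiskers} there are positive
constants $\epsilon_1$, $C$, and $c$, independent of $\epsilon$, $g$, and $t$,
such that
\begin{equation}\label{eq:main}
\abs{\Upsilon_{ij}(t)}\le C\abs\epsilon\,e^{2g\abs t}\,e^{-cg^{-1/(\nu+1)}}
\end{equation}
for all $t\in\R$, all $0<g<g_0$, and all $\epsilon\in\C$ with
$\abs\epsilon<\epsilon_1$.
\end{result}

The main theorem of \cite{St-splitting}, Theorem~4 there, asserts that
$\abs{\Upsilon_{ij}(t)}\le C\abs\epsilon e^{-cg^{-1/(\nu+1)}}$, with constants
depending on $t$, if in addition $f$ is a trigonometric polynomial in $\psi$
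and $\epsilon g^{-4}$ is small. It is contained in
Theorem~\ref{thm:splitting}, because $e^{2g\abs t}\le e^{2g_0\abs t}$ and
$\abs\epsilon\le g_0^4\abs{\epsilon g^{-4}}$. Exponentially small bounds for
perturbations with infinitely many harmonics are known from
\cite{Sauzin,LMS,DGS}, so our contribution is the proof. It rests on
Lemma~\ref{lem:one} below, which we apply to $W^u-W^s$ in
Section~\ref{sec:proof}.

\section{Exponential Smallness from a Single Trajectory}\label{sec:lemma}

In the slow time $\tau=gt$, the trajectory of the linear flow through the
origin is the line $\theta=g^{-1}\omega\tau$.

\begin{lemma}[One trajectory suffices]\label{lem:one}
Let $\omega$ satisfy \eqref{eq:Dio} and let $r,g>0$. Let $F(\tau,\theta)$ be
$2\pi$-periodic in each $\theta_j$ and analytic in a neighbourhood of
$\{\abs\tau\le r\}\times\{\abs{\im\theta}\le r\}$, with $\abs F\le M$ on this
set. Suppose that
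\begin{equation}\label{eq:vanish}
F(\tau,g^{-1}\omega\tau)=0\qquad(-r\le\tau\le r).
\end{equation}
Then, with $c:=\frac r8\min(1,a)$ and a constant $C$ depending only on $r$ and
$d$,
\[
\abs{F(0,\theta)}+\abs{\de_{\theta_j}F(0,\theta)}\le CMe^{-cg^{-1/(\nu+1)}}
\qquad(\theta\in\torus,\ 1\le j\le d).
\]
\end{lemma}

\begin{proof}
We may take $M=1$. Put $N:=g^{-1/(\nu+1)}$ and
$S:=\sum_{q\in\Z^d}e^{-r\abs q/2}$. A nonzero $k\in\Z^d$ has either
$\abs k\ge N$ or, by \eqref{eq:Dio},
$g^{-1}\abs{\omega\cdot k}\ge ag^{-1}N^{-\nu}=aN$. In both cases
\begin{equation}\label{eq:gap}
\tfrac r2\bigl(\abs k+g^{-1}\abs{\omega\cdot k}\bigr)\ge4cN.
\end{equation}
Expand $F=\sum_qF_q(\tau)e^{iq\cdot\theta}$. The coefficients are analytic on
the disk $\abs\tau\le r$, where they obey the usual bound
$\abs{F_q}\le e^{-r\abs q}$.

Fix $p\in\Z^d$ and let $\mu_q:=g^{-1}\omega\cdot(q-p)$, which is zero only for
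$q=p$. Define
\[
h_+(\tau):=\sum_{\mu_q>0}F_q(\tau)e^{i\mu_q\tau}\quad(\im\tau\ge0),\qquad
h_-(\tau):=\sum_{\mu_q<0}F_q(\tau)e^{i\mu_q\tau}\quad(\im\tau\le0).
\]
The exponentials have modulus at most one, so each series converges uniformly
on its closed half of the disk. Multiplying \eqref{eq:vanish} by
$e^{-ig^{-1}(\omega\cdot p)\tau}$ gives
\begin{equation}\label{eq:glue}
h_++F_p+h_-=0\qquad\text{on }[-r,r].
\end{equation}
Thus $-F_p-h_-$ extends $h_+$ continuously to the lower half of the disk. By
Morera's theorem the extended $h_+$ is analytic in the whole open disk. On both
halves it is bounded by $\sum_qe^{-r\abs q}\le S$.

The arc $\Gamma:=\{\abs\tau=r,\ \im\tau\ge r/2\}$ is one third of the boundary
circle. On it, the inequality
$\abs q\ge\frac12\abs q+\frac12\abs{q-p}-\frac12\abs p$ and \eqref{eq:gap} with
$k=q-p$ give
\[
\abs{h_+(\tau)}\le\sum_{\mu_q>0}e^{-r\abs q-r\mu_q/2}
\le S\,e^{r\abs p/2-4cN}.
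\]
Let $w:=e^{2\pi i/3}$. If $\abs\tau=r$, one of the points $\tau$, $w\tau$,
$w^2\tau$ lies on $\Gamma$. The maximum principle, applied to
$h_+(\tau)h_+(w\tau)h_+(w^2\tau)$, therefore yields
\[
\abs{h_+(0)}^3\le S^3e^{r\abs p/2-4cN}.
\]
Exchanging the two halves of the disk gives the same bound for $h_-(0)$. By
\eqref{eq:glue}, then, $\abs{F_p(0)}^3\le(2S)^3e^{r\abs p/2-4cN}$. We multiply
this by $\abs{F_p(0)}\le e^{-r\abs p}$ and take the fourth root. Since $2S>1$,
the result is
\[
\abs{F_p(0)}\le2S\,e^{-r\abs p/8}e^{-cN}.
\]
Summing over $p$ with the weight $1+\abs p$ proves the lemma.
\end{proof}

\begin{remark}
The tools are classical. Separating positive from negative frequencies, and
continuing the two parts across an interval on which their sum vanishes, is the
idea behind Beurling's gap theorem; see \cite[Chapter~VII]{Koosis}. The product
of rotated copies is a form of the two-constants theorem, usually attributed to
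Lindel\"of. Inequality \eqref{eq:gap} is the same balance that produces the
exponent $1/(\nu+1)$ in the quasiperiodic versions of Lazutkin's lemma
\cite{DGJS,Sauzin,St-splitting}.
\end{remark}

\section{Proof of Theorem~\ref{thm:splitting}}\label{sec:proof}

\subsection{The homoclinic trajectory}\label{subsec:trajectory}
We first fix the constants, all independently of $g$. Choose $\eta>0$ so that
$\cosh\eta\le\frac32$ and $f$ is analytic in a neighbourhood of the strip
$\abs{\im x}\le\eta$. Decrease $\rho$ so that $\rho\le\eta/2$ and
$\abs{\im X^0}\le\eta/2$ on $\Pi$. Then choose $0<\epsilon_1\le\epsilon_0$ so
that $K\epsilon_1\le\rho/2$ and $\epsilon_1\norm{\de^2f}\le\frac12$ on the
strip. From now on $\abs\epsilon<\epsilon_1$. By \eqref{eq:input} and
\eqref{eq:reversal}, the maps $X^{u,s}+(0,\theta)$ take their values in the
interior of the strip, and there
\begin{equation}\label{eq:DV}
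\norm{DV}\le\cosh\eta+\tfrac12\le2.
\end{equation}

Put $\kappa:=\gamma/g$ and $r:=\frac13\ln(1+\rho)$. Then
$\abs{\kappa-1}\le\rho/2<\frac12$ and $2r<\rho$. Consequently
\begin{align}
\abs{e^{\kappa\tau}-1}&<e^{3r}-1=\rho
&&(\tau\in\C,\ \abs\tau<2r),\label{eq:disk}\\
\abs{e^{\kappa\tau}-e^\tau}&\le\abs{\kappa-1}\,\abs\tau e^{\tau/2}<\rho
&&(\tau\le0).\notag
\end{align}
So, for real $\theta$, formula \eqref{eq:family} defines $x^u(t;\theta)$ when
$gt<2r$ and $x^s(t;\theta)$ when $gt>-2r$. For $\theta=0$ these two solutions
of \eqref{eq:motion} have the same position and velocity at $t=0$, by
\eqref{eq:point}. By uniqueness they are pieces of one solution $x^h$, which is
defined on all of $\R$ and stays inside the strip. In particular,
\begin{equation}\label{eq:trajectory}
W^u(e^{\gamma t},\omega t)=W^s(e^{\gamma t},\omega t)\qquad(-2r<gt<2r).
\end{equation}
By smooth dependence on initial data, both $x^u(\,\cdot\,;\theta)$ and
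$x^s(\,\cdot\,;\theta)$ extend to any given bounded time interval once $\theta$
is close enough to $0$. Hence \eqref{eq:Upsilon} makes sense for every real $t$.

\subsection{The splitting at time zero}
By \eqref{eq:reversal} and \eqref{eq:arctan},
\[
G(\tau,\theta):=(X^u-X^s)(e^{\kappa\tau},\theta)
=(X^u-X^0)(e^{\kappa\tau},\theta)+(X^u-X^0)(e^{-\kappa\tau},-\theta).
\]
By \eqref{eq:disk} and \eqref{eq:input}, this function is analytic and bounded
by $2K\abs\epsilon$ for $\abs\tau<2r$ and $\abs{\im\theta}<2r$. The
substitution $z=e^{\kappa\tau}$ turns $\el$ into
$g\de_\tau+\omega\cdot\de_\theta$, so
\[
F(\tau,\theta):=(W^u-W^s)(e^{\kappa\tau},\theta)
=\bigl(G,\;g\de_\tau G+\omega\cdot\de_\theta G\bigr)(\tau,\theta).
\]
For $\abs\tau\le r$ and $\abs{\im\theta}\le r$, Cauchy's estimate gives
\[
\abs F\le2K\abs\epsilon\Bigl(1+\frac{g_0+d\abs\omega}{r}\Bigr).
\]
Moreover, \eqref{eq:trajectory} says that $F$ satisfies \eqref{eq:vanish}.
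Lemma~\ref{lem:one} thus applies to each component of $F$. With $C_1$ and $c$
independent of $\epsilon$ and $g$, we obtain
\begin{equation}\label{eq:zero}
\abs{(W^u-W^s)(1,\theta)}+\abs{\de_{\theta_j}(W^u-W^s)(1,\theta)}
\le C_1\abs\epsilon\,e^{-cg^{-1/(\nu+1)}}\qquad(\theta\in\torus).
\end{equation}
This includes \eqref{eq:main} for $t=0$.

\subsection{The splitting at other times}
The vectors $\de_{\theta_j}x^u(t;0)$ and $\de_{\theta_j}x^s(t;0)$ solve the
variational equation of \eqref{eq:motion} along the same trajectory $x^h$. So
does their difference $\xi$:
\[
\ddot\xi=g^2DV(x^h(t))\,\xi.
\]
By \eqref{eq:DV}, the pair $\zeta:=(g\xi,\dot\xi)$ satisfies
$\abs{\dot\zeta}\le2g\abs\zeta$, and Gronwall's inequality gives
$\abs{\zeta(t)}\le e^{2g\abs t}\abs{\zeta(0)}$. Now
$(\xi,\dot\xi)(0)=\de_{\theta_j}(W^u-W^s)(1,0)$ is bounded by \eqref{eq:zero},
and $\Upsilon_{ij}(t)$ is a component of $\dot\xi(t)$ by \eqref{eq:Upsilon}.
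This proves \eqref{eq:main} with $C=C_1\max(1,g_0)$. \qed

\section{Discussion}

In \cite[Subsection~3.4]{St-splitting} the coefficients of
$\Upsilon=\sum_{\ell\ge1}\epsilon^\ell\Upsilon^\ell$ are shown to be
exponentially small at the price of a factor $\ell!^{4(\nu+1)}$. That factor is
the origin of the condition on $\epsilon g^{-4}$, and Stenlund points out that
it is at least partly due to the method. In fact it can be dropped altogether.
The initial data and the coefficients of the variational equation are analytic
in $\abs\epsilon<\epsilon_1$, hence so is $\Upsilon(t)$, and Cauchy's estimate
turns \eqref{eq:main} into
\[
\abs{\Upsilon^\ell_{ij}(t)}\le
C\epsilon_1^{1-\ell}\,e^{2g\abs t}\,e^{-cg^{-1/(\nu+1)}}\qquad(\ell\ge1).
\]

The power of $g$ in Lemma~\ref{lem:one} cannot be improved if $\nu$ is sharp,
in the sense that $\abs{\omega\cdot q}\le b\abs q^{-\nu}$ for some $b$ and
infinitely many $q$. For such a $q$, take $g=\abs q^{-\nu-1}$ and
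\[
F(\tau,\theta)=e^{iq\cdot\theta}-e^{ig^{-1}(\omega\cdot q)\tau}.
\]
The hypotheses of the lemma hold with
$M=2\exp\bigl(r\max(1,b)g^{-1/(\nu+1)}\bigr)$, while $\de_\theta F(0,0)=iq$.

The constant $c$, on the other hand, is far from optimal. Like
\cite{St-splitting}, we have stayed close to real values of the slow time.
Sharp constants and lower bounds depend on the behaviour of the whiskers near
the singularities $\tau=\pm i\pi/2$ of the unperturbed separatrix. For those
questions our argument does not replace the methods of \cite{DGJS,Sauzin,LMS}.

\begin{thebibliography}{DGJS97}

\bibitem[Bou13]{Bounemoura}
A.~Bounemoura, \emph{Normal forms, stability and splitting of invariant
manifolds I. Gevrey Hamiltonians}, Regul. Chaotic Dyn. \textbf{18} (2013),
237--260; arXiv:1212.1274.

\bibitem[DGJS97]{DGJS}
A.~Delshams, V.~Gelfreich, \`A.~Jorba, and T.~M. Seara, \emph{Exponentially
small splitting of separatrices under fast quasiperiodic forcing}, Comm. Math.
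Phys. \textbf{189} (1997), 35--71.

\bibitem[DGS04]{DGS}
A.~Delshams, P.~Guti\'errez, and T.~M. Seara, \emph{Exponentially small
splitting for whiskered tori in Hamiltonian systems: flow-box coordinates and
upper bounds}, Discrete Contin. Dyn. Syst. \textbf{11} (2004), 785--826.

\bibitem[Gal94]{Gallavotti}
G.~Gallavotti, \emph{Twistless KAM tori, quasi flat homoclinic intersections,
and other cancellations in the perturbation series of certain completely
integrable Hamiltonian systems. A review}, Rev. Math. Phys. \textbf{6} (1994),
343--411.

\bibitem[GGM99]{GGM}
G.~Gallavotti, G.~Gentile, and V.~Mastropietro, \emph{Separatrix splitting for
systems with three time scales}, Comm. Math. Phys. \textbf{202} (1999),
197--236.

\bibitem[Gul26]{Gulkanov}
A.~Gulkanov, \emph{Asymptotics of separatrix splitting in Gallavotti's
problem}, preprint (2026), arXiv:2611.40132.

\bibitem[Koo88]{Koosis}
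P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem[Laz84]{Lazutkin}
V.~F. Lazutkin, \emph{Splitting of separatrices for the Chirikov standard map},
VINITI preprint (1984); English translation in J. Math. Sci. \textbf{128}
(2005), 2687--2705.

\bibitem[LMS03]{LMS}
P.~Lochak, J.-P. Marco, and D.~Sauzin, \emph{On the splitting of invariant
manifolds in multidimensional near-integrable Hamiltonian systems}, Mem. Amer.
Math. Soc. \textbf{163} (2003), no.~775.

\bibitem[Nei84]{Neishtadt}
A.~I. Neishtadt, \emph{The separation of motions in systems with rapidly
rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem[Sau01]{Sauzin}
D.~Sauzin, \emph{A new method for measuring the splitting of invariant
manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 159--221.

\bibitem[Sim94]{Simo}
C.~Sim\'o, \emph{Averaging under fast quasiperiodic forcing}, Hamiltonian
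Mechanics (Toru\'n, 1993), Plenum, New York, 1994, pp.~13--34.

\bibitem[Ste07a]{St-whiskers}
M.~Stenlund, \emph{Construction of whiskers for the quasiperiodically forced
pendulum}, Rev. Math. Phys. \textbf{19} (2007), 823--877;
arXiv:math-ph/0703084.

\bibitem[Ste07b]{St-splitting}
M.~Stenlund, \emph{Asymptotic expansion of the homoclinic splitting matrix for
the rapidly, quasiperiodically, forced pendulum}, arXiv:0711.3654 (2007).

\end{thebibliography}

\end{document}
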